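\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
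\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Newton-Okounkov bodies and Segre classes in arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed subscheme of an arbitrary variety $V$ over an algebraically closed
field. We show that one integral, attached to one Newton-Okounkov body, computes the Segre
class $s(X,V)$ in the rational Chow group of $X$ itself, up to numerical equivalence. The
valuation is arbitrary, and the auxiliary data depend only on the support of $X$. Over
$\Cbb$, the formula holds up to rational equivalence if $A_*(X)_\Qbb$ is finite
dimensional; in all other cases, no countable family of such bodies determines the Segre
class. This extends Aluffi's formula for the degrees of Segre classes in projective space,
and delimits the strengthening that he proposed.
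\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
The Newton-Okounkov bodies of Lazarsfeld--Musta\c{t}\u{a} (\cite{LM}) and
Kaveh--Khovanskii (\cite{KK}) turn intersection numbers of linear systems into volumes.
Behind these numbers stands a finer invariant, the {\em Segre class\/} $s(X,V)\in A_*X$ of
a closed subscheme $X$ of a variety $V$. P.~Aluffi has found two expressions for it as an
integral. The first (\cite{Alu16}) is an identity in $A_*X$, but it requires $X$ to be
monomial with respect to divisors with regular crossings. The second
(\cite[Theorems~1.1 and~1.2]{Alu21}) applies to every homogeneous ideal
$I\subseteq \Cbb[x_0,\dots,x_n]$. It states that
\begin{equation}\label{eq:aluffi}
\int_{\Delta(I)} \frac{(n+1)!\,t^{n+1}\,da_0\cdots da_n}{(1+(a_0+\cdots+a_n)t)^{n+2}}
=1-\zeta_I(t)\quad,
\end{equation}
where $\Delta(I)$ is a Newton-Okounkov body and $\zeta_I$ is the Segre zeta function. The
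latter only records push-forwards of Segre classes to projective spaces.

In~\cite[\S1]{Alu21}, Aluffi proposes that the two results should have a common
strengthening: an integral over a Newton-Okounkov body should give $s(X,V)$ as a class
{\em on $X$,\/} for all $X$ and essentially all $V$. We prove such a formula up to numerical
equivalence on $X$, with no hypothesis on $V$, and over $\Cbb$ we determine exactly when it
holds up to rational equivalence.

\subsection{}\label{ss:statements}
The ground field $k$ is algebraically closed, of any characteristic. Let $M$ be a closed
subvariety of $\Pbb=\Pbb^{n_0}\times\cdots\times\Pbb^{n_r}$, let $R$ be its multigraded
coordinate ring, and let $m=\dim R$. A valuation on $k(M)$ attaches to each nonzero
homogeneous ideal $J\subseteq R$ a closed convex set $\Delta(J)\subseteq\Delta(R)$ in
$\Rbb^m=\Rbb^{\dim M}\times\Rbb^{r+1}$ (Definition~\ref{def:body}). Write $(a,s)$ for the
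coordinates in this space, and for positive $t_0,\dots,t_r$ let
\begin{equation}\label{eq:zeta}
\zeta_J(t):=\int_{\Delta(R)\smallsetminus\Delta(J)}
\frac{m!\;t_0^{n_0+1}\cdots t_r^{n_r+1}\,da\,ds}{(1+s_0t_0+\cdots+s_rt_r)^{m+1}}\quad.
\end{equation}
Our first step extends~\eqref{eq:aluffi}, which is the case $M=\Pbb^n_\Cbb$ of the
following statement.

\begin{theorem}\label{thm:zeta}
The integral $\zeta_J(t)$ is a rational function, independent of the valuation, and it
expands as a power series with integer coefficients. If $\iota:Z\hookrightarrow\Pbb$ is the
subscheme of $M$ defined by $J$ and $h_0,\dots,h_r$ are the hyperplane classes, then
\[
\iota_*s(Z,M)=\zeta_J(h_0,\dots,h_r)\cap[\Pbb]\quad.
\]
\end{theorem}

This is still a push-forward. In fact the body of the ideal of $X$ does not determine the
class on $X$: the divisors $2x+y$ and $x+2y$ of $\Pbb^1$ have the same body for the
valuation at a third point. We recover the missing information by adding to the ideal of
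$X$ a high power of a fixed auxiliary ideal.

A {\em frame\/} for a variety $V$ consists of a variety $M\subseteq\Pbb$ as above, a proper
surjective morphism $\rho$ from an open subset of $M$ to $V$, and a homogeneous ideal
$\fg\subseteq R$. For a closed subscheme $X\subsetneq V$, we denote by $I_X\subseteq R$ the
ideal of the scheme-theoretic closure of $\rho^{-1}(X)$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $V$ be any variety, and let $W\subseteq V$ be a closed subset. There exist a frame
for~$V$, an integer $e$, and classes $\gamma_\alpha\in A_*(W)_\Qbb$, almost all zero, with
the following property. For every closed subscheme $X\subsetneq V$ supported in $W$, every
$N\gg0$, and every valuation,
\begin{equation}\label{eq:main}
s(X,V)\equiv \frac1{N^{e}}\int_{\Delta(R)\smallsetminus\Delta(I_X+\fg^N)}
\frac{m!\;t_0^{n_0+1}\cdots t_r^{n_r+1}\,da\,ds}{(1+s_0t_0+\cdots+s_rt_r)^{m+1}}\quad.
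\end{equation}
Here the integral is expanded as a power series, each monomial $t^\alpha$ is read as the
class $\gamma_\alpha$, and $\equiv$ denotes numerical equivalence in $A_*(W)_\Qbb$.
\end{theorem}

Taking $W=X_{\rm red}$ gives the class on $X$. Neither $V$ nor $W$ needs to be nonsingular,
complete, or quasi-projective. The scheme structure of $X$ enters only through the domain
of integration and the lower bound on $N$.

Numerical equivalence is meant in a strong sense: the difference of the two sides comes
from numerically trivial classes on {\em nonsingular\/} projective varieties
(Definition~\ref{def:num}). As a consequence, \eqref{eq:main} holds modulo algebraic
equivalence if $\dim W\le2$, and in rational Borel-Moore homology if $k=\Cbb$ and
$\dim W\le4$. For rational equivalence there is a complete answer.

\begin{theorem}\label{thm:sharp}
Let $k=\Cbb$ and $W\subsetneq V$. The following are equivalent.
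\begin{itemize}
\item[(a)] The vector space $A_*(W)_\Qbb$ is finite dimensional.
\item[(b)] Numerical equivalence on $A_*(W)_\Qbb$ is equality; in particular,
\eqref{eq:main} is an identity in $A_*(W)_\Qbb$.
\item[(c)] There is a countable family of frames, each with a valuation, such that for
subschemes $X$ with support $W$ the bodies $\Delta(I_X+\fg^N)$, $N\ge1$, determine
$s(X,V)\in A_*(W)_\Qbb$.
\end{itemize}
Further, for any $W\subsetneq V$, if a family as in {\rm(c)} determines $s(X,V)$ modulo a
subspace $K\subseteq A_*(W)_\Qbb$, then $K$ contains all algebraically trivial classes.
\end{theorem}

Condition (a) holds if $W$ is stratified by open subsets of affine spaces, for example if it
is a union of linear spaces, of Schubert varieties, or of rational curves. For such $W$ the
formula is exact, for every scheme structure and in every ambient variety. In (c) the class
may depend on the bodies in any way, not just through integrals. This condition fails
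already for double structures on an elliptic curve in $\Pbb^3$ (Example~\ref{ex:ribbon}).

\subsection{}
The proposal in~\cite{Alu21} does not specify what the auxiliary choices may depend on. If
they may depend freely on the scheme $X$, there is a formula with no content: blow up $X$
and apply~\cite{Alu16} to the exceptional divisor. If the variables must stand for divisors
on $V$, as they do in~\cite{Alu16}, there is no formula at all: the class of a plane in a
nonsingular quadric fourfold is not a polynomial in divisor classes. We let the choices
depend on the support of $X$, and the negative half of Theorem~\ref{thm:sharp} refers to
this reading. Theorems~\ref{thm:main} and~\ref{thm:sharp} make no claim about torsion.

Segre zeta functions were introduced in~\cite{Alu17}. They have been extended to products of
projective spaces (\cite{Alu19}), to projective bundles (\cite{Jor}), and to sequences of
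ideals (\cite{CR}). Harris and Helmer (\cite{HH}) compute the push-forward of $s(X,V)$ to a
toric variety containing $V$ by means of projective degrees. These results concern classes
in an ambient space. Newton-Okounkov bodies of multigraded algebras are studied
in~\cite[\S4]{LM} and~\cite{CMM}, and our proof of Theorem~\ref{thm:zeta} combines the
semigroup method of~\cite{KK} with the theory of multidegrees (\cite[Chapter~8]{MS}). The
main new ingredient is the passage from the ambient space to $X$. It rests on a formula for
the Segre class of the intersection of $X$ with a large thickening of another subscheme
(Lemma~\ref{lem:thick}). The implication (a)$\Rightarrow$(b) in Theorem~\ref{thm:sharp}
adapts an argument of Bloch and Srinivas (\cite{BS}; cf.~\cite[\S\S2,~4]{Tot}).

We collect the needed background in~\S\ref{s:prelim} and define the bodies
in~\S\ref{s:constr}. Theorem~\ref{thm:zeta} is proved in~\S\ref{s:zeta}.
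In~\S\ref{s:class} we obtain an explicit formula for the Chern numbers of the part of
$s(X,V)$ supported on any closed subset (Corollary~\ref{cor:chern}), and then prove
Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in~\S\ref{s:rat}.

\section{Preliminaries}\label{s:prelim}

\subsection{}
Schemes are separated and of finite type over $k$, and varieties are integral. If $B$ is a
closed subscheme of a variety, $NB$ denotes the subscheme defined by the $N$-th power of
its ideal. We use the same letter for a Cartier divisor and for the first Chern class of
its line bundle, and we usually omit push-forwards by closed embeddings.

\subsection{}
Let $X$ be a closed subscheme of a variety $V$. If $X=V$, then $s(X,V)=[V]$. Otherwise, let
$\pi:\Til V\to V$ be a proper birational morphism of varieties such that $E=\pi^{-1}(X)$ is
a Cartier divisor; then
\begin{equation}\label{eq:segre}
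s(X,V)=\pi_*\frac{[E]}{1+E}\quad.
\end{equation}
In both cases, $s(NX,V)$ is obtained from $s(X,V)$ by multiplying the term of codimension
$j$ in $V$ by $N^j$. Segre classes commute with flat pull-back, and for a proper surjective
morphism of varieties $f:V'\to V$ we have
\begin{equation}\label{eq:push}
f_*s(f^{-1}(X),V')=\deg(f)\,s(X,V)\quad,
\end{equation}
where $\deg f=0$ if $\dim V'>\dim V$. See~\cite[\S4.2]{Ful}.

Now take $\pi$ to be the blow-up along $X\subsetneq V$, and write $[E]=\sum m_i[E_i]$. The
images $\pi(E_i)$ are the {\em distinguished varieties.\/} For a closed subset
$Y\subseteq V$ we set
\begin{equation}\label{eq:part}
s_Y(X,V):=\sum_{\pi(E_i)\subseteq Y}m_i\,\pi_*\frac{[E_i]}{1+E}\quad\in A_*Y\quad.
\end{equation}
This is the part of the Segre class supported on $Y$, in the sense of the canonical
decomposition of~\cite[\S6.1]{Ful}. It equals $s(X,V)$ if $Y$ contains the support of $X$.

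\subsection{}\label{ss:dJ}
We will use de Jong's theorem (\cite[Theorem~4.1]{dJ}). For a variety $V$ and a closed
subset $W\subsetneq V$, it provides a nonsingular projective variety $V'$, a dense open set
$U'\subseteq V'$, and a proper, surjective, generically finite morphism $\rho':U'\to V$
such that ${\rho'}^{-1}(W)\cup(V'\smallsetminus U')$ is a strict normal crossings divisor.

\subsection{}\label{ss:num}
Let $Y$ be a nonsingular projective variety. The quotient of $A^*(Y)_\Qbb$ by numerical
equivalence is finite dimensional (\cite[Example~19.1.4]{Ful}). The algebra $A^*(Y)_\Qbb$
is generated by Chern classes of vector bundles (\cite[Example~15.2.16]{Ful}), and twisting
by a very ample line bundle shows that globally generated bundles suffice.

\begin{defin}\label{def:num}
Let $W$ be a scheme. A class in $A_*(W)_\Qbb$ is {\em numerically trivial\/} if it is a sum
of classes $f_*(\beta|_U)$, where $\beta$ is a numerically trivial class on a nonsingular
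projective variety $Y$, $U\subseteq Y$ is open, and $f:U\to W$ is proper.
\qede\end{defin}

A single morphism suffices in this definition.

\begin{lemma}\label{lem:num}
Let $\Til W$ be a disjoint union of nonsingular projective varieties, let
$\Til U\subseteq\Til W$ be open, and let $g:\Til U\to W$ be proper and surjective. Then
every numerically trivial class on $W$ equals $g_*(\beta'|_{\Til U})$ for a numerically
trivial class $\beta'$ on $\Til W$.
\end{lemma}

\begin{proof}
Let $Y,U,f,\beta$ be as in the definition. Choose a closed subvariety
$T\subseteq U\times_W\Til U$ which is generically finite over $U$, of degree $d>0$. Let
$\overline T$ be its closure in $Y\times\Til W$, with projections $p$ and $q$. The class
$\beta'=q_*(p^*\beta\cap[\overline T])$ is numerically trivial, by the projection formula.
Since $T$ is proper over $\Til U$, we have $q^{-1}(\Til U)=T$. Therefore
$g_*(\beta'|_{\Til U})=f_*p_*(p^*\beta\cap[T])=d\,f_*(\beta|_U)$.
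\end{proof}

In particular, the definition is the usual one if $W$ is nonsingular and projective. In
general, \S\ref{ss:dJ} applied to the components of $W$ gives a morphism $g$ as in the
lemma with $\dim\Til W=\dim W$. Hence $A_*(W)_\Qbb/\!\equiv$ is finite dimensional. The
consequences stated after Theorem~\ref{thm:main} also follow. Indeed, with rational
coefficients, numerical equivalence agrees with algebraic equivalence on nonsingular
projective curves and surfaces, and with homological equivalence on complex projective
manifolds of dimension at most $4$ (\cite{Lie}, \cite[\S19.3]{Ful}).

\subsection{}\label{ss:KK}
Finally, we recall the approximation theorem of Kaveh and Khovanskii
(\cite[Theorem~1.6]{KK}). Let $H\subseteq\Zbb^n$ be a semigroup which generates $\Zbb^n$ as
a group, and let $\Sigma$ be the closed convex cone it spans. Let $\Sigma'\subseteq\Sigma$
be a closed strongly convex cone meeting the boundary of $\Sigma$ only at $0$. Then $H$
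contains all but finitely many of the lattice points of $\Sigma'$.

\section{Construction}\label{s:constr}

\subsection{}
Let $M\subseteq\Pbb$ and $R$ be as in~\S\ref{ss:statements}, so that $m=\dim M+r+1$. By a
{\em valuation\/} we mean a surjective valuation $v:k(M)^*\to\Zbb^{\dim M}$, trivial on
$k$, for some total order on the group $\Zbb^{\dim M}$. For instance, a system of local
parameters at a nonsingular point defines one. The residue field of $v$ is $k$, by
Abhyankar's inequality. Hence every finite dimensional subspace $L\subseteq k(M)$ has a
basis with distinct values, and $v$ takes exactly $\dim L$ values on $L\smallsetminus0$.

Along with $v$ we fix, for each $i$, a nonzero linear form $\ell_i\in R$ in the coordinates
of $\Pbb^{n_i}$. For a nonzero form $f\in R$ of multidegree $s=(s_0,\dots,s_r)$, let
$v(f)=v(f/\ell_0^{s_0}\cdots\ell_r^{s_r})$. A nonzero homogeneous ideal $J$ determines the
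semigroup
\[
H_J=\{(v(f),s,l)\mid l\ge0,\ 0\ne f\in(J^l)_s\}\subseteq\Zbb^m\times\Zbb\quad.
\]
Let $\Sigma_J$ be the closed convex cone spanned by $H_J$.

\begin{defin}\label{def:body}
The {\em Newton-Okounkov body\/} of $J$ is $\Delta(J)=\Sigma_J\cap\{l=1\}\subseteq\Rbb^m$.
\qede\end{defin}

For $M=\Pbb^n$ this is the body of~\cite[\S3]{Alu21}, after the substitution
$s=a_0+\cdots+a_n$.

The semigroup $H_J$ generates $\Zbb^{m+1}$. Indeed, every rational function is a quotient
of two forms of the same multidegree, the forms $\ell_i$ give the unit vectors in the
$s$-directions, and any nonzero form in $J$ gives a point with $l=1$.

\subsection{}
The integral over $\Delta(J)$ is the leading term of the Hilbert series of the Rees algebra
of $J$. We write $s\cdot t=\sum s_it_i$.

\begin{prop}\label{prop:laplace}
For positive $t_0,\dots,t_r$,
\[
\int_{\Delta(J)}\frac{m!\,da\,ds}{(1+s\cdot t)^{m+1}}
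=\lim_{\epsilon\to0^+}\epsilon^{m+1}\sum_{s,l}\dim(J^l)_s\,
\exp\big(-\epsilon(l+s\cdot t)\big)<\infty\quad.
\]
\end{prop}

\begin{proof}
Let $\lambda(a,s,l)=l+s\cdot t$. For $x\in\Rbb^{m+1}$ let $x_\epsilon=\lfloor
x/\epsilon\rfloor$, taken coordinatewise. Set
$\phi_\epsilon(x)=\exp(-\lambda(\epsilon x_\epsilon))$ if $x_\epsilon\in H_J$, and
$\phi_\epsilon(x)=0$ otherwise. Since $H_J$ has $\dim(J^l)_s$ points over $(s,l)$, the
expression under the limit equals $\int\phi_\epsilon$. It is bounded as $\epsilon\to0$,
because $\dim(J^l)_s\le\dim R_s$ and the part of $R$ of total degree $j$ has dimension
$O(j^{m-1})$.

If $x\notin\Sigma_J$, then $\phi_\epsilon(x)=0$ for small $\epsilon$. If $x$ is interior to
$\Sigma_J$, then $\phi_\epsilon(x)\to\exp(-\lambda(x))$, by~\S\ref{ss:KK} applied to the
cone over a small ball around $x$. Fatou's lemma now shows that
$\int_{\Sigma_J}\exp(-\lambda)$ is finite.

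We have $\lambda\ge0$ on $\Sigma_J$. If $\lambda$ vanished on a ray of $\Sigma_J$, then
sliding a ball contained in $\Sigma_J$ along this ray would make the integral infinite. So
$\lambda(x)\ge c|x|$ on $\Sigma_J$ for some $c>0$, and for $\epsilon\le1$ the functions
$\phi_\epsilon$ are bounded by a fixed multiple of $\exp(-c|x|)$. By dominated convergence
the limit exists and equals
\[
\int_{\Sigma_J}\exp(-\lambda)
=\int_{\Delta(J)}\int_0^\infty l^m\exp\big(-l(1+s\cdot t)\big)\,dl\,da\,ds\quad.
\]
The inner integral is $m!/(1+s\cdot t)^{m+1}$.
\end{proof}

For $M=\Pbb^n$ and $J=R$, the proposition says that the integrand of~\eqref{eq:zeta} has
integral $1$ over $\Delta(R)$. This accounts for the summand $1$ in~\eqref{eq:aluffi}.

\section{From the body to multigraded zeta functions}\label{s:zeta}

We prove Theorem~\ref{thm:zeta} in a more precise form.

\begin{theorem}\label{thm:zeta2}
Let $J\ne0$ be generated by forms $f_1,\dots,f_q$ of multidegrees $d_1,\dots,d_q$. There is
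a polynomial $P$ with nonnegative integer coefficients such that, for every valuation,
\[
\zeta_J(t)=\frac{P(t)}{(1+d_1\cdot t)\cdots(1+d_q\cdot t)}\quad,
\]
and $\iota_*s(Z,M)=\zeta_J(h)\cap[\Pbb]$. The function $\zeta_J$ does not change if
variables are adjoined to $R$. Hence it also computes the push-forwards of the Segre
classes of the cones over $Z$ in the cones over $M$.
\end{theorem}

\begin{proof}
We may assume $J\ne R$. Let $S$ be the coordinate ring of $\Pbb$. The ring
$G=\bigoplus_lJ^l/J^{l+1}$ has pure dimension $m$ (\cite[B.6.6]{Ful}). It is a quotient of
$S[y]=S[y_1,\dots,y_q]$, where $y_j$ maps to $f_j$ and has degree $(d_j,1)$. Give each
coordinate $z$ of $\Pbb^{n_i}$ the weight $w(z)=t_i$, and let $w(y_j)=u+d_j\cdot t$ for a
new variable $u$.

Let $G_0$ be the quotient of $S[y]$ by a monomial initial ideal of the ideal of $G$. It has
the same Hilbert series as $G$, and it has a finite filtration whose quotients are shifts
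of the polynomial rings $k[A]$, for sets $A$ of at most $m$ variables. For $|A|=m$, the
number $\mu_A$ of occurrences of $k[A]$ is the multiplicity of $\Spec k[A]$ in the cycle of
$\Spec G_0$. Set
\[
P(t,u)=\sum_{|A|=m}\mu_A\prod_{z\notin A}w(z)\quad,\qquad P(t)=P(t,1)\quad.
\]
This polynomial has degree at most $q$ in $u$. It is unaffected by adjoining variables to
$S$ and $R$, since the new variables belong to every $A$ in the sum.

First we compute the integral. Since $\dim(R/J^l)_s=\sum_{j<l}\dim G_{s,j}$,
\[
\sum_{s,l}\dim(R/J^l)_s\exp\big(-\epsilon(l+s\cdot t)\big)
=\frac1{\exp(\epsilon)-1}\sum_{s,l}\dim G_{s,l}\exp\big(-\epsilon(l+s\cdot t)\big)\quad.
\]
The contribution of a shift of $k[A]$ to the last sum is asymptotic to
$\epsilon^{-|A|}\prod_{z\in A}w(z)^{-1}$, evaluated at $u=1$. Applying
Proposition~\ref{prop:laplace} to $R$ and to $J$ and subtracting, we get
\[
\zeta_J(t)=\prod_it_i^{n_i+1}\sum_{|A|=m}\frac{\mu_A}{\prod_{z\in A}w(z)}\bigg|_{u=1}
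=\frac{P(t)}{\prod_j(1+d_j\cdot t)}\quad.
\]

Next we compute the Segre class. Let $\cE=\bigoplus_j\cO(d_j)$, let
$\varpi:\Pbb(\cE\oplus1)\to\Pbb$ be the bundle of lines, and let $\xi=c_1(\cO(1))$ be its
tautological class. The forms $f_j$ embed the normal cone $C$ of $Z$ in $M$ into $\cE$, and
by the definition of the Segre class (\cite[\S\S4.1--4.2]{Ful})
\[
\iota_*s(Z,M)=\varpi_*\frac{[\Pbb(C\oplus1)]}{1-\xi}\quad.
\]
The variety $\Pbb(\cE\oplus1)$ is the quotient of an open subset of $\Spec S[y][y_0]$, with
$\deg y_0=(0,1)$, by the free torus action given by the grading. The ideal of $G$ defines
$\Pbb(C\oplus1)$, and a variable $z$ of $S[y]$ defines a divisor whose class is $w(z)$
evaluated at $(t,u)=(h,\xi)$. The Gr\"obner degeneration of $G$ to $G_0$
(\cite[\S15.8]{Eis}) is homogeneous, so it induces a flat family over $\Abb^1$ of
subschemes of $\Pbb(\cE\oplus1)$. The cycle of its special fiber is the sum, with
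multiplicities $\mu_A$, of the complete intersections $\{z=0\text{ for }z\notin A\}$. Thus
$\Pbb(C\oplus1)$ has class $P(h,\xi)$.

The difference $(P(h,\xi)-P(h,1))/(1-\xi)$ is a polynomial of degree less than $q$ in
$\xi$. It pushes forward to $0$, since the fibers of $\varpi$ have dimension $q$. As
$(1-\xi)^{-1}$ pushes forward to $c(\cE)^{-1}$, we conclude that
$\iota_*s(Z,M)=P(h)\,c(\cE)^{-1}\cap[\Pbb]=\zeta_J(h)\cap[\Pbb]$.
\end{proof}

\section{From zeta functions to the class on the subscheme}\label{s:class}

\subsection{}
Adding $\fg^N$ to an ideal amounts to intersecting with a thickening. For subschemes
satisfying a transversality condition, the Segre class of an intersection is computed
in~\cite{AF}. No such condition is needed once one of the two subschemes is sufficiently
thickened.

\begin{lemma}\label{lem:thick}
Let $X\subsetneq M$ and $B\subseteq M$ be closed subschemes of a variety $M$. Let
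$\pi:\Til M\to M$ be a proper birational morphism of varieties such that $E=\pi^{-1}(X)$ is
a Cartier divisor. Write $[E]=\sum m_i[E_i]$ and $B_i=E_i\cap\pi^{-1}(B)$. Then for
$N\gg0$
\begin{equation}\label{eq:thick}
s(X\cap NB,M)=\sum_im_i\,\pi_*\frac{s(NB_i,E_i)}{1+E}\qquad\text{in }A_*(X\cap B)\quad.
\end{equation}
\end{lemma}

\begin{proof}
For $B=M$ this is~\eqref{eq:segre}, so assume $B\ne M$. If $\nu$ is a proper birational
morphism to $\Til M$, then $\nu_*[\nu^*E]=[E]$. By~\eqref{eq:push}, applied to the
components of $\nu^*E$ and their images, the right-hand side of~\eqref{eq:thick} does not
change when $\pi$ is replaced by $\pi\nu$. We may therefore assume that $\Til M$ is normal
and that $F=\pi^{-1}(B)$ is a Cartier divisor. By~\eqref{eq:push} again, we may also assume
$\Til M=M$.

Let $E'=\sum_{E_i\subseteq F}m_i[E_i]$. The class $(1+NF)\cap s(NB_i,E_i)$ equals
$NF\cdot[E_i]$ if $E_i\not\subseteq F$, and $[E_i]+NF\cdot[E_i]$ if $E_i\subseteq F$. So we
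must prove that
\begin{equation}\label{eq:two}
(1+E)(1+NF)\cap s(E\cap NF,M)=E'+NF\cdot[E]\qquad\text{in }A_*(E\cap F)\quad.
\end{equation}

Let $\nu$ be the blow-up along $E\cap NF$, with exceptional divisor $D$. Then
$\nu^*E=D+A$ and $\nu^*(NF)=D+A'$, where $A$ and $A'$ are {\em disjoint\/} effective
Cartier divisors. Hence $(1+D+A)(1+D+A')=(1+D)(1+D+A+A')$ as operators on $A_*D$, and
\begin{align*}
(1+D+A)(1+D+A')\cap\frac{[D]}{1+D}&=[D]+(D+A+A')\cdot[D]\\
&=[D]+(D+A')\cdot[D+A]
\end{align*}
in $A_*D$. Here we used $A'\cdot[A]=0$ and $A\cdot[D]=D\cdot[A]$
(\cite[Theorem~2.4]{Ful}).

Now apply $\nu_*$. The left-hand side becomes the left-hand side of~\eqref{eq:two}, and the
last term becomes $NF\cdot[E]$. As $M$ is normal, $\nu$ is an isomorphism over the points
of codimension $1$. So the coefficient of a prime divisor in $\nu_*[D]$ is the smaller of
its coefficients in $E$ and in $NF$. For $N\gg0$ this gives $\nu_*[D]=E'$, and
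\eqref{eq:two} follows.
\end{proof}

The right-hand side of~\eqref{eq:thick} is a polynomial in $N$. For example, if
$X\subseteq\Abb^2$ has ideal $(x^2,xy)$ and $B$ is the origin, it is $(N+2)[B]$. When $B$
is a point, the constant term is the $j$-multiplicity of Achilles and Manaresi (\cite{AM}).

\subsection{}
We apply the lemma to a subscheme which is smooth over a closed subset of $V$.

\begin{prop}\label{prop:gamma}
Let $Y$ be a reduced closed subscheme of a variety $V$, and let $\Pbb'$ be a product of
projective spaces. Let $\Gamma\subseteq Y\times\Pbb'$ be a closed subscheme such that the
projection $p:\Gamma\to Y$ is smooth of relative dimension $c$, and let $e=\dim\Pbb'-c$.
For every closed subscheme $X\subsetneq V$ there is a polynomial $Q$ of degree less than
$\dim V+c$, with coefficients in $A_*\Gamma$, such that
\[
s\big((X\times\Pbb')\cap N\Gamma,\,V\times\Pbb'\big)=N^eQ(N)\quad\text{for }N\gg0\,,
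\qquad\text{and}\qquad Q(0)=p^*s_Y(X,V)\quad.
\]
If $X$ is supported in $Y$, then $Q(N)=\big(\sum_jN^jc_j(\cN)\big)^{-1}\cap p^*s(X,V)$,
where $\cN$ is the normal bundle of $\Gamma$ in $Y\times\Pbb'$.
\end{prop}

The thickening $N\Gamma$ is taken in $V\times\Pbb'$.

\begin{proof}
Let $\pi$ and $E_i$ be as in~\eqref{eq:part}, and apply Lemma~\ref{lem:thick} to
$\pi\times\mathrm{id}_{\Pbb'}$, with $B=\Gamma$. The inverse image of $\Gamma$ in
$E_i\times\Pbb'$ is $\Gamma_i=E_i\times_V\Gamma$, which is smooth of relative dimension $c$
over $E_i\cap\pi^{-1}(Y)$. The coefficient of $N^j$ in $s(N\Gamma_i,E_i\times\Pbb')$ is the
term of codimension $j$ in $s(\Gamma_i,E_i\times\Pbb')$. It vanishes unless
$e\le j\le\dim V-1+\dim\Pbb'$. This gives $Q$ and the bound on its degree.

If $\pi(E_i)\not\subseteq Y$, then $\Gamma_i$ has codimension greater than $e$ and does not
contribute to $Q(0)$. If $\pi(E_i)\subseteq Y$, then $\Gamma_i$ is smooth over $E_i$. It is
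therefore regularly embedded in $E_i\times\Pbb'$, its normal bundle is the pull-back of
$\cN$, and its Segre class is $c(\cN)^{-1}\cap[\Gamma_i]$. Since $[\Gamma_i]$ is the flat
pull-back of $[E_i]$, the remaining assertions follow from the compatibility of flat
pull-back with proper push-forward.
\end{proof}

\subsection{}\label{ss:bundles}
Let $Y$ be projective, and let $\cE_1,\dots,\cE_r$ be vector bundles on $Y$ of ranks $e_i$,
with surjections $\cO_Y^{\,n_i+1}\to\cE_i$, where $n_i\ge e_i$. Let
$\Pbb'=\Pbb^{n_1}\times\cdots\times\Pbb^{n_r}$, and let $\Gamma\subseteq Y\times\Pbb'$ be
the fiber product of the projectivized kernels. It is smooth over $Y$, and it is the zero
scheme of a section of $\bigoplus_i\cE_i\boxtimes\cO_{\Pbb^{n_i}}(1)$. This section remains
regular over every subvariety of $Y$. Hence for $\beta\in A_*Y$ the class $p^*\beta$ pushes
forward to $\prod_i\big(\sum_jc_j(\cE_i)h_i^{e_i-j}\big)\cap(\beta\times[\Pbb'])$ in
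$Y\times\Pbb'$. For $0\le j_i\le e_i$, it follows that
\begin{equation}\label{eq:chern}
\int\prod_ih_i^{n_i-e_i+j_i}\cap p^*\beta=\int\prod_ic_{j_i}(\cE_i)\cap\beta\quad.
\end{equation}

\begin{corol}\label{cor:chern}
Let $V\subseteq\Pbb^{n_0}$ be a projective variety, let $X\subsetneq V$ be a closed
subscheme, and let $Y\subseteq V$ be a reduced closed subscheme with bundles $\cE_i$ as
above. Let $I_X$ and $\fg$ be the ideals of $X\times\Pbb'$ and $\Gamma$ in
$M=V\times\Pbb'$, and let $e=\sum e_i$. For $N\gg0$, the coefficient of
$t_0^{n_0}\prod_{i\ge1}t_i^{e_i-j_i}$ in $N^{-e}\zeta_{I_X+\fg^N}(t)$ is a polynomial in
$N$, with constant term
\[
\int c_{j_1}(\cE_1)\cdots c_{j_r}(\cE_r)\cap s_Y(X,V)\quad.
\]
\end{corol}

\begin{proof}
Combine Theorem~\ref{thm:zeta}, Proposition~\ref{prop:gamma}, and~\eqref{eq:chern}.
\end{proof}

The bundles need not extend to any neighborhood of $Y$, not even an infinitesimal one.

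\begin{example}
Let $W\cong\Pbb^1\times\Pbb^1$ be a nonsingular quadric in $V=\Pbb^3$, and let $\fg$ be the
ideal of the graph of this isomorphism in $\Pbb^3\times\Pbb^1\times\Pbb^1$. Let $X$ be any
subscheme of $\Pbb^3$ supported in $W$, and let $z_N(t_1,t_2)$ be the coefficient of
$t_0^3$ in $\zeta_{I_X+\fg^N}$. By Theorem~\ref{thm:zeta} and the last assertion of
Proposition~\ref{prop:gamma},
\[
s(X,\Pbb^3)=N^{-2}(1+2Nh_1)(1+2Nh_2)\,z_N(h_1,h_2)\cap[W]\qquad\text{in }A_*W
\]
for $N\gg0$. Unlike~\eqref{eq:aluffi}, this formula distinguishes the two rulings.
\qede\end{example}

\subsection{}
We can now prove the main result. We first reduce the Segre class to finitely many Chern
numbers, and then arrange for a single body to carry all of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $W\ne\emptyset$. Choose $\rho':U'\to V$ and $U'\subseteq V'$ as
in~\S\ref{ss:dJ}; if $W=V$, apply \S\ref{ss:dJ} to the empty subset. Let
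$D={\rho'}^{-1}(W)\cup(V'\smallsetminus U')$. In either case, all intersections of
components of $D$ are nonsingular. By inclusion-exclusion, the indicator function of $D$ is
a finite sum $\sum_Y\epsilon_Y\mathbf 1_Y$, where $\epsilon_Y\in\Zbb$ and the
$Y\subseteq D$ are nonsingular projective varieties.

Let $X'\subsetneq V'$ be the scheme-theoretic closure of ${\rho'}^{-1}(X)$; it is supported
in $D$. Evaluating $\mathbf 1_D$ at the generic points of the distinguished varieties of
$X'$ gives $s(X',V')=\sum_Y\epsilon_Ys_Y(X',V')$ in $A_*D$. Restrict this identity to $U'$
and apply~\eqref{eq:push}. With $f_Y:Y\cap U'\to W$ the proper morphism induced by $\rho'$,
we obtain
\begin{equation}\label{eq:strata}
s(X,V)=\frac1{\deg\rho'}\sum_Y\epsilon_Y\,f_{Y*}\big(s_Y(X',V')|_{Y\cap U'}\big)\quad.
\end{equation}

By~\S\ref{ss:num}, each space $A^*(Y)_\Qbb/\!\equiv$ has a finite basis consisting of
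monomials $\omega$ in Chern classes of globally generated bundles. If the classes
$\omega^\vee$ represent the dual basis, then
$\beta\equiv\sum_\omega(\int\omega\cap\beta)\,\omega^\vee$ for all $\beta\in A_*Y$.
Substituting in~\eqref{eq:strata} gives
\begin{equation}\label{eq:tests}
s(X,V)\equiv\sum_{b\in\cB}\left(\int\omega_b\cap s_{Y_b}(X',V')\right)\beta_b\quad.
\end{equation}
Here $\cB$ is a finite set, $Y_b$ is one of the varieties $Y$, $\omega_b$ is a monomial on
$Y_b$, and $\beta_b\in A_*(W)_\Qbb$. None of these depends on $X$.

For each $b$, \S\ref{ss:bundles} provides a product of projective spaces $\Pbb_b$, a
subscheme $\Gamma_b\subseteq Y_b\times\Pbb_b$ with smooth projection $p_b$ to $Y_b$ of some
relative dimension $c_b$, and a nonzero monomial $\eta_b$ in the hyperplane classes of
$\Pbb_b$, such that
\begin{equation}\label{eq:eta}
\int\eta_b\cap p_b^*\beta=\int\omega_b\cap\beta\qquad\text{for all }\beta\in A_*Y_b\quad.
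\end{equation}
Let $c=\max c_b$ and $\Pbb''=\Pbb^c\times\prod_b\Pbb_b$. Replace $\Gamma_b$ by its product
with a linear subspace $\Pbb^{c-c_b}\subseteq\Pbb^c$ and with a point of each $\Pbb_{b'}$,
$b'\ne b$. Multiply $\eta_b$ by the $(c-c_b)$-th power of the hyperplane class of $\Pbb^c$.
Then~\eqref{eq:eta} still holds, and now every $\Gamma_b$ lies in $Y_b\times\Pbb''$ and has
relative dimension $c$.

Next we make disjoint copies of these schemes. Let $\delta=\dim V+c+3$ and
$\Lambda=\cB\times\{1,\dots,\delta\}$. Choose distinct points $x_\kappa\in\Pbb^1$ for
$\kappa\in\Lambda$. Let $L_\kappa\subseteq(\Pbb^1)^\Lambda$ be the line on which all
coordinates other than the $\kappa$-th equal $x_\kappa$. These lines are pairwise disjoint,
since $|\Lambda|\ge3$. The hyperplane class $u_\kappa$ of the $\kappa$-th factor has degree
$1$ on $L_\kappa$ and is trivial on the other lines. For $\kappa=(b,j)$, set
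$\Gamma_\kappa=\Gamma_b\times L_\kappa$.

The frame is defined as follows. Embed $V'$ in a projective space $\Pbb^{n_0}$, and let
\[
\Pbb'=\Pbb''\times(\Pbb^1)^\Lambda\,,\qquad M=V'\times\Pbb'\,,\qquad
e=\dim\Pbb'-c-1\quad.
\]
Let $\rho:U'\times\Pbb'\to V$ be induced by $\rho'$, and let $\fg$ be the ideal of the
disjoint union of the thickenings $j\Gamma_{(b,j)}\subseteq M$. Then $I_X+\fg^N$ defines
the scheme
\[
Z_N=\coprod_{(b,j)\in\Lambda}(X'\times\Pbb')\cap jN\,\Gamma_{(b,j)}\quad.
\]

For $\kappa=(b,j)$, let $\alpha(\kappa)$ be the exponent for which
$h^{\alpha(\kappa)}u_\kappa\eta_b$ is the class of a point in $\Pbb^{n_0}\times\Pbb'$.
These exponents are distinct. Write $\zeta_{I_X+\fg^N}(t)=\sum z_\alpha t^\alpha$. By
Theorem~\ref{thm:zeta},
\[
z_{\alpha(\kappa)}=\int u_\kappa\eta_b\cap s(Z_N,M)\quad,
\]
and the factor $u_\kappa$ annihilates the contribution of every piece of $Z_N$ except the
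$\kappa$-th. By Proposition~\ref{prop:gamma} and~\eqref{eq:eta}, for $N\gg0$ we therefore
have
\[
z_{\alpha(b,j)}=(jN)^eQ_b(jN)\,,\qquad\deg Q_b<\delta\,,\qquad
Q_b(0)=\int\omega_b\cap s_{Y_b}(X',V')\quad.
\]
The polynomial $Q_b$ does not depend on $j$, because any two of the pairs
$(L_\kappa,u_\kappa)$ differ by an automorphism of $(\Pbb^1)^\Lambda$. Its $\delta$-th
finite difference vanishes, so
\[
Q_b(0)=\sum_{j=1}^\delta(-1)^{j-1}\binom\delta jQ_b(jN)
=\frac1{N^e}\sum_{j=1}^\delta(-1)^{j-1}\binom\delta j\frac{z_{\alpha(b,j)}}{j^e}\quad.
\]
Define $\gamma_{\alpha(b,j)}=(-1)^{j-1}\binom\delta jj^{-e}\beta_b$, and $\gamma_\alpha=0$
for all other $\alpha$. Then~\eqref{eq:tests} reads
$s(X,V)\equiv N^{-e}\sum z_\alpha\gamma_\alpha$, which is~\eqref{eq:main}.
\end{proof}

\section{From numerical to rational equivalence}\label{s:rat}

\subsection{}
In this section $k=\Cbb$ and $W\subsetneq V$. We begin with the last assertion of
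Theorem~\ref{thm:sharp}. The idea is that conjugate subschemes have the same bodies, while
their Segre classes may differ.

\begin{lemma}\label{lem:span}
The classes $s(X,V)$ of the subschemes $X$ with support $W$ span $A_*(W)_\Qbb$.
\end{lemma}

\begin{proof}
Let $Z\subseteq W$ be a subvariety, and let $X_j$ have ideal $\cI_W^{\,j}\cI_Z$. By
\eqref{eq:segre}, computed on the blow-up of $\cI_W\cI_Z$, the class $s(X_j,V)$ is a
polynomial function of $j\ge0$. Hence $s(Z,V)=s(X_0,V)$ is a linear combination of the
classes $s(X_j,V)$ with $j\ge1$, and these $X_j$ have support $W$. As $s(Z,V)$ is a
positive multiple of $[Z]$ plus terms of lower dimension, the statement follows by
induction on $\dim Z$.
\end{proof}

\begin{prop}\label{prop:nogo}
Fix a countable family of frames for $V$, each with a valuation, and a subspace
$K\subseteq A_*(W)_\Qbb$. Assume that, for $X$ with support $W$, the class of $s(X,V)$
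modulo $K$ depends only on the bodies $\Delta(I_X+\fg^N)$. Then $K$ contains all
algebraically trivial classes.
\end{prop}

\begin{proof}
Algebraically trivial classes are spanned by differences $\theta_x-\theta_y$ of two fibers
of a class $\theta\in A_*(T\times W)$, where $T$ is a nonsingular connected projective
curve (\cite[\S10.3]{Ful}). Fix $T$, $\theta$, $x$, $y$.

In each graded piece $R_s$ of each frame, choose a basis whose elements have distinct
valuations. There is a countable algebraically closed field $k_0\subseteq\Cbb$ over which
$V$, $W$, $T$, $\theta$, the frames, and all these bases are defined. An automorphism
$\sigma\in\Aut(\Cbb/k_0)$ then acts on the subschemes of $V$, on $A_*W$, and semilinearly
on each ring $R$. The valuation of a form is determined by the set of basis elements
occurring in it, so $\sigma$ preserves the valuations. It maps $I_X+\fg^N$ to
$I_{\sigma X}+\fg^N$, and hence these two ideals have the same body. By hypothesis,
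\[
\sigma s(X,V)-s(X,V)=s(\sigma X,V)-s(X,V)\in K\quad.
\]
By Lemma~\ref{lem:span}, $\sigma\beta-\beta\in K$ for all $\beta\in A_*(W)_\Qbb$.

The points $z\in T(\Cbb)\smallsetminus T(k_0)$ correspond to the $k_0$-embeddings of
$k_0(T)$ in $\Cbb$, so they form one orbit under $\Aut(\Cbb/k_0)$. Since
$\sigma\theta_z=\theta_{\sigma z}$, the class of $\theta_z$ modulo $K$ is the same for all
these points. Write $x-y$ as a difference of two very ample divisors, and move both of them
off the countable set $T(k_0)$. This gives a linear equivalence $x-y\sim\sum n_zz$ with
$\sum n_z=0$ and all $z\notin T(k_0)$. Therefore
$\theta_x-\theta_y=\sum n_z\theta_z\in K$.
\end{proof}

The proof applies to any construction of bodies which is invariant under $\Aut(\Cbb/k_0)$
for some countable field $k_0$. So the obstruction is not specific to our frames.

\subsection{}
For the equivalences in Theorem~\ref{thm:sharp} we use one more condition:
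\begin{itemize}
\item[(d)] $W$ has a model $W_0$ over a countable algebraically closed field
$k_0\subseteq\Cbb$ such that $A_*(W_0)_\Qbb\to A_*(W)_\Qbb$ is surjective.
\end{itemize}

\begin{lemma}\label{lem:BS}
If {\rm(d)} holds, then every numerically trivial class on $W$ is zero.
\end{lemma}

\begin{proof}
Let $Y,U,f,\beta$ be as in Definition~\ref{def:num}. Condition (d) persists when $k_0$ is
enlarged, so we may assume that $Y$, $U$, and $f$ are defined over $k_0$. Any finitely
generated extension $L$ of $k_0$ embeds in $\Cbb$ over $k_0$, and field extensions induce
injections on rational Chow groups (see~\cite[\S2]{Tot}). Hence
$A_*(W_0)_\Qbb\to A_*((W_0)_L)_\Qbb$ is surjective.

We claim that $A_*(T\times W_0)_\Qbb$ is spanned by exterior products, for every
$k_0$-scheme $T$. We use induction on $\dim T$, and may assume that $T$ is a variety. Given
a class $\theta$, the previous paragraph with $L=k_0(T)$ provides
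$\gamma\in A_*(W_0)_\Qbb$ such that $\theta-[T]\times\gamma$ vanishes on the generic fiber
over $T$. It then vanishes over a dense open subset of $T$. So it comes from
$T'\times W_0$ for a closed subset $T'\subsetneq T$, and the claim follows.

Since $f$ is proper, its graph $\Gamma_f$ is closed in $Y\times W$. By the claim,
$[\Gamma_f]=\sum_i\beta_i\times\gamma_i$. Let $p$ and $q$ be the projections to $Y$ and
$W$. As $Y$ is nonsingular and projective,
\[
f_*(\beta|_U)=q_*(p^*\beta\cap[\Gamma_f])
=\sum_i\Big(\int\beta\cdot\beta_i\Big)\gamma_i=0\quad.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The last assertion is Proposition~\ref{prop:nogo}. If (a) holds, then a basis of
$A_*(W)_\Qbb$ is defined over a countable field, so (d) holds. By Lemma~\ref{lem:BS}, (d)
implies~(b). Condition (b) implies (a) by~\S\ref{ss:num}, and it implies (c) by
Theorem~\ref{thm:main}.

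It remains to show that (c) implies (d). By Proposition~\ref{prop:nogo} with $K=0$,
algebraically trivial classes vanish in $A_*(W)_\Qbb$. Let $k_0$ be a countable
algebraically closed field of definition for $W$. Every subvariety $Z\subseteq W$ is the
fiber, over a complex point, of a flat family of subschemes of $W_0$ parametrized by a
nonsingular $k_0$-variety. Then $[Z]$ is algebraically equivalent to the class of the fiber
over a $k_0$-point, hence equal to it. This proves (d).
\end{proof}

\subsection{}
The failure of (c) is not caused by singularities of $V$ or $W$, or by embedded components
of $X$.

\begin{example}\label{ex:ribbon}
Let $W\subseteq\Pbb^3$ be a nonsingular curve of positive genus, with normal bundle $\cN$.
For $d\gg0$ and $x\in W$, let $\cL=\cO_W(d)\otimes\cO_W(x)$. The rank $2$ bundle
$\cN\otimes\cL$ is globally generated, so there is a surjection $\cN^\vee\to\cL$. The
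kernel of $\cI_W\to\cN^\vee\to\cL$ defines a double structure $X$ on $W$, which is a local
complete intersection. Its conormal bundle restricts on $W$ to an extension of
$\ker(\cN^\vee\to\cL)$ by $\cL^{\otimes2}$. Thus
\[
s(X,\Pbb^3)=2\big(1+c_1(\cL)-c_1(\cN)\big)\cap[W]\quad,
\]
which is $2[x]$ plus a class independent of $x$. Given countably many frames and
valuations, choose $k_0$ as in Proposition~\ref{prop:nogo} and take $x\notin W(k_0)$. All
conjugates of $X$ have the same bodies, and their Segre classes take uncountably many
values in $A_*(W)_\Qbb$.
\qede\end{example}

\begin{remark}
If $\dim W\le2$, then~\eqref{eq:main} holds modulo algebraic equivalence, and
Proposition~\ref{prop:nogo} shows that this is best possible. In higher dimension,
numerical equivalence cannot in general be replaced by algebraic equivalence in
Theorem~\ref{thm:main}. Indeed, by Lemma~\ref{lem:span} the finitely many nonzero classes
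$\gamma_\alpha$ would then span $A_*(W)_\Qbb$ modulo algebraic equivalence. For a very
general quintic threefold $W\subseteq\Pbb^4$, this quotient is infinite dimensional by a
theorem of Clemens (\cite{Cle}).
\qede\end{remark}

\end{document}
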